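\documentclass[12pt]{amsart}
\usepackage{enumitem,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\swapnumbers

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\ab}{\mathrm{ab}}

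\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\newcommand{\rref}[1]{(\ref{#1})}

\begin{document}

\begin{abstract}
We determine, in characteristic zero, which smooth projective varieties are the fixed locus of a finite group acting on a smooth projective variety of given dimension. An equivariant vector bundle with ample dual is the normal bundle to the entire fixed locus of such an action if and only if its Chern numbers satisfy finitely many congruences. For abelian groups these are the congruences which govern actions on stably complex manifolds. The proof rests on an algebraic substitute for the gluing of manifolds along their boundaries.
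\end{abstract}

\title[Chern numbers decide which varieties are fixed loci]{Chern numbers decide which varieties are fixed loci of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 14B12, 14C17, 57R85}
\keywords{actions of finite groups, fixed loci, Chern numbers, algebraic cobordism}
\maketitle

\section*{Introduction}
The work of Conner and Floyd \cite{CF} on actions of a finite group $G$ rests on the following principle.
\begin{theorem*}
Whether a complex $G$-vector bundle over a closed stably complex manifold is the normal bundle to the entire fixed locus of a closed stably complex $G$-manifold depends only on its Chern numbers.
\end{theorem*}
The proof is by cutting and pasting: one removes a tubular neighbourhood of the fixed locus, attaches the sphere bundle over a bordism, and closes up with a disc bundle.

In algebraic geometry, restrictions on fixed loci are known. Haution \cite{H-one} proved that a diagonalisable $p$-group cannot fix exactly one point on a smooth projective variety of positive dimension, the analogue of theorems of Atiyah--Bott, Conner--Floyd, Browder and Ewing--Stong. He later described the cobordism classes of fixed loci of formal differences of involutions \cite{H-inv}, and found the bounds on the dimension of the fixed locus of a diagonalisable group which follow from the Chern numbers of the ambient variety \cite{H-dim}. These results do not tell whether a given variety is a fixed locus. A projective variety cannot be cut and pasted, since a Zariski neighbourhood of one fixed component already determines its birational type.\\

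We prove that the principle holds nonetheless, over an algebraically closed field of characteristic zero, for every finite group and for fixed loci of every dimension.
\begin{theorem*}
Let $F$ be a smooth projective variety, and $N$ a $G$-vector bundle of positive rank on $F$, without invariant vectors, whose dual is ample. Then $(F,N)$ is the fixed locus of a smooth projective $G$-variety, with its normal bundle, if and only if its Chern numbers are an integral linear combination of those of such fixed loci. In each dimension this condition amounts to finitely many congruences.
\end{theorem*}
The ampleness assumption cannot be dropped \rref{ex:positive}. It places no restriction on $F$, because $N$ may be twisted without affecting the congruences. Thus the theorem says which varieties are fixed loci \rref{cor:varieties}. For abelian groups we identify the congruences.
\begin{theorem*}
Let $G$ be a finite abelian group. A smooth complex projective variety $F$ of dimension $<n$ is the fixed locus of a smooth projective $G$-variety of dimension $n$ if and only if it carries an algebraic $G$-vector bundle $N$ such that $(F,N)$ has the Chern numbers of the fixed locus of a closed stably complex $G$-manifold of real dimension $2n$.
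\end{theorem*}
For instance, a curve of genus $g$ is the fixed locus of an involution of a connected smooth projective variety of dimension $n\geq 3$ if and only if $g\equiv 1 \bmod 2^{n-3}$. In contrast with a point, an abelian variety of positive dimension is the entire fixed locus of any non-trivial finite group, in every larger dimension.

Gluing is replaced by the extension theorem \rref{th:extension}. After contracting the fixed components, we have to decide which collections of formal isolated singularities occur as the full set of fixed points of a projective variety. The theorem says that if such a collection occurs on a variety $Z$, and is embedded as a divisor in formal singularities of one dimension more, then this formal embedding is induced by an embedding of a birational model of $Z$ in a projective $G$-variety with finitely many fixed points. There $Z$ can be moved in its linear equivalence class, independently at each fixed point. This permits us to cancel fixed components, and to verify the double point relation of Levine--Pandharipande \cite{LP}. The algebraisation involved follows the method of Artin \cite{Ar69} and Elkik \cite{El}; see \cite{AHHR} for general results of this kind.

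We use resolution of singularities, and say nothing about positive characteristic. For non-abelian groups we do not make the congruences explicit, nor compare them with the topological ones.

The paper is organised as follows. The results are stated in \S\ref{sect:results}, along with examples, and \S\ref{sect:notation} collects the facts that we quote. In \S\ref{sect:germs} we introduce germs and two ways of realising them. The extension theorem is proved in \S\ref{sect:extension}. We deduce in \S\ref{sect:cobordism} that the obstruction to realisation depends only on Chern numbers, and show in \S\ref{sect:vanishing} that it vanishes on all fixed loci. The proofs are completed in \S\ref{sect:main}.

\section{Results and examples}
\label{sect:results}

Throughout, $k$ is an algebraically closed field of characteristic zero, and $G$ is a non-trivial finite group with abelianisation $G^{\ab}$. A variety is a reduced quasi-projective $k$-scheme, possibly disconnected. A $G$-bundle is a $G$-equivariant vector bundle.

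A \emph{fixed datum} of dimension $n$ is a pair $(F,N)$, where $F$ is a smooth projective variety with trivial action and $N$ is a $G$-bundle on $F$, nowhere of rank zero, such that $N^G=0$ and the total space of $N$ has pure dimension $n$. It is \emph{negative} if $N^\vee$ is ample, which is automatic when $F$ is finite.

Write $N=\bigoplus_\rho \rho\otimes N_\rho$, where $\rho$ runs over the irreducible representations. The \emph{type} of a connected component of $F$ consists of its dimension and the ranks of the bundles $N_\rho$. Given a type and a monomial in the Chern classes of $T_F$ and of the $N_\rho$, the corresponding \emph{Chern number} is the sum of the degrees of the monomial over the components of that type. We denote by $\langle F,N\rangle$ the family of all Chern numbers. For data of dimension $n$, these families generate a free abelian group of finite rank $\Mc_n$. Let
\[
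\Rc_n\subset \Mc_n
\]
be the subgroup generated by the elements $\langle X^G,N_{X^G/X}\rangle$, where $X$ is a smooth projective $G$-variety of pure dimension $n$ with $\dim X^G<n$.

The three theorems below are proved in \S\ref{sect:main}.

\begin{theorem}
\label{th:main}
Let $(F,N)$ be a non-empty negative fixed datum of dimension $n$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\langle F,N\rangle\in\Rc_n$.
\item There is a smooth projective $G$-variety $X$ of pure dimension $n$, and an isomorphism $X^G\simeq F$ under which the normal bundle is the $G$-bundle $N$.
\end{enumerate}
If the kernel of the action of $G$ on the fibre $N_x$ does not depend on $x\in F$, then $X$ may be chosen connected.
\end{theorem}

The condition on the kernels is necessary for the existence of a connected $X$.

\begin{theorem}
\label{th:congruence}
For each $n$ there is a power $q$ of $|G^{\ab}|$ such that $\Rc_n$ contains every element of $\Mc_n$ whose Chern numbers are all divisible by $q$.
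\end{theorem}

\begin{corollary}
\label{cor:varieties}
A smooth projective variety $F$ of dimension $<n$ is the fixed locus of a smooth projective $G$-variety of pure dimension $n$ if and only if there is a fixed datum $(F,N)$ of dimension $n$ such that $\langle F,N\rangle\in\Rc_n$.
\end{corollary}
\begin{proof}
If $H$ is a sufficiently ample line bundle, then $(F,N\otimes H^{-q})$ is negative, and its Chern numbers are congruent modulo $q$ to those of $(F,N)$. Apply \rref{th:congruence} and \rref{th:main}.
\end{proof}

\begin{theorem}
\label{th:abelian}
Assume that $k=\Cc$ and that $G$ is abelian. Let $(F,N)$ be a fixed datum of dimension $n$. Then $\langle F,N\rangle\in\Rc_n$ if and only if $(F,N)$ has the Chern numbers of the fixed locus of a closed stably complex $G$-manifold of real dimension $2n$.

When $G=\Zz/p$ with $p$ prime, this holds if and only if the element $\pi_*(e(N)^{-1})$ of $MU^*(\!(x)\!)/[p](x)$ belongs to the image of $MU^*[\![x]\!]$. Here $e$ is the equivariant Euler class, and $\pi$ is the map from $F$ to the point.
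\end{theorem}

\begin{example}[a single fixed component]
Let $F$ be an abelian variety of positive dimension, and $V\neq 0$ a representation with $V^G=0$. Then $\langle F,V\otimes\Oc_F\rangle=0$. By the proof of \rref{cor:varieties}, there is a connected smooth projective $G$-variety with fixed locus $F$ and normal representation $V$. The same holds for any connected $F$ whose Chern numbers are divisible by the integer $q$ attached to $n=\dim F+\dim V$.
\end{example}

\begin{example}[curves fixed by involutions]
\label{ex:curves}
Let $k=\Cc$ and $n\geq 2$. A connected smooth projective curve $F$ of genus $g$ is the fixed locus of an involution of a connected smooth projective variety $X$ of dimension $n$ if and only if $2^{n-1}$ divides $4(g-1)$. The cobordism classes of one-dimensional fixed loci are studied in \cite{H-inv}; we give the short computation needed here.

Set $r=n-1$ and $\gamma=1-g$, and let $d$ be the degree of the normal bundle $N$. The holomorphic Lefschetz numbers \cite{AS} of $\Oc_X$ and $T_X\oplus\Oc_X^{r-1}$ are
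\begin{equation}
\label{eq:Lefschetz}
2^{-r}(\gamma+d/2)\quad\text{and}\quad 2^{-r}(2\gamma-d).
\end{equation}
They are integers, so that $2^r$ divides $4\gamma$.

Conversely, write the universal formal group law as $x+y-vxy+a(x^2y+xy^2)+\cdots$, where $v=[\Pp^1]$, and let $w=1-vx+\cdots$ be its derivative in $y$ at $y=0$. Then
\[
\pi_*(e(N)^{-1})=x^{-r-1}(\gamma vx-dw).
\]
Modulo $[2](x)/x=2-vx+2ax^2+\cdots$ we have $2\in(x)$, hence $2-vx\in(x^3)$ and $vx+2w\in(x^3)$. Therefore the condition of \rref{th:abelian} holds as soon as $2^r$ divides $4\gamma$ and $d\equiv-2\gamma \bmod 2^{r+1}$. Negative bundles of such a degree exist, and \rref{th:main} applies.
\end{example}

\begin{example}[$N$ cannot be arbitrary]
\label{ex:positive}
Let $k=\Cc$ and $G=\Zz/2$. The computation above shows that $\langle\Pp^1,\Oc(6)\rangle\in\Rc_2$. A connected surface containing a smooth rational curve of positive self-intersection is rational, so that the Lefschetz number of its structure sheaf is $1$. Formula \eqref{eq:Lefschetz} gives $2$. Thus this datum is not a fixed locus.
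\end{example}

\begin{example}[$G$ must be finite]
The fixed locus of a non-trivial action of $\mathbb{G}_m$ on a smooth projective variety is disconnected. An elliptic curve is therefore not such a fixed locus, although its Chern numbers with a constant normal bundle vanish.
\end{example}

\section{Notation and basic facts}
\numberwithin{theorem}{subsection}
\label{sect:notation}

\subsection{Conventions}
Morphisms, modules and sections are equivariant unless the context indicates otherwise. Taking $G$-invariants is exact, and $G$ fixes a point in any affine space over $k$ on which it acts affinely; we refer to this as \emph{averaging}. The Jacobson radical of a semi-local ring is denoted by $\mf$, and a hat denotes the $\mf$-adic completion. The \emph{punctured spectrum} is the complement of the closed points. Projective bundles parametrise lines. We often omit pullbacks and restrictions of bundles from the notation.

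\subsection{Formal gluing}
\label{sect:gluing}
Let $A$ be a noetherian semi-local ring and $M$ a finite $\widehat{A}$-module. Assume that the restriction of $M$ to the punctured spectrum is identified with the pullback of a coherent sheaf on the punctured spectrum of $A$. Then this sheaf extends to a finite $A$-module with completion $M$, functorially in these data \cite[Theorem~2.6]{Ar70}.

\subsection{Approximation}
\label{sect:approx}
Let $\Lambda$ be essentially of finite type over $k$, and $\mathfrak{b}\subset\Lambda$ an ideal. A solution of a finite system of polynomial equations over $\Lambda$ in the $\mathfrak{b}$-adic completion is congruent, modulo any given power of $\mathfrak{b}$, to a solution in an \'etale $\Lambda$-algebra $\Lambda'$ such that $\Lambda'/\mathfrak{b}\Lambda'=\Lambda/\mathfrak{b}$. This is a consequence of Popescu's theorem \cite[Tag~0AH5]{Stacks}.

\subsection{Double point cobordism}
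A \emph{double point degeneration} is a morphism $W\to\Pp^1$, with $W$ smooth, projective and equidimensional, having as one fibre a sum $A+B$ of smooth divisors meeting transversally, and as another fibre a smooth divisor $C$. We set $D=A\cap B$ and $P=\Pp(\Oc_D\oplus N_{D/A})$.

\begin{proposition}
\label{prop:LP}
Let $\Gamma$ be a product of Grassmannians. Let $\varphi$ be a function with values in an abelian group, defined on the isomorphism classes of morphisms from smooth projective varieties of pure dimension $d$ to $\Gamma$, and additive for disjoint unions. Assume that
\[
\varphi(C)=\varphi(A)+\varphi(B)-\varphi(P)
\]
for every double point degeneration $W$ with a morphism to $\Gamma$. Then $\varphi$ vanishes on every integral linear combination for which all monomials in the Chern classes of the tangent and tautological bundles have degree zero.
\end{proposition}
\begin{proof}
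By \cite[Theorem~1]{LP}, the function $\varphi$ factors through the algebraic cobordism group $\Omega_d(\Gamma)$ of \cite{LM}. By the localisation sequence and homotopy invariance, $\Omega_*(\Gamma)$ is generated over the Lazard ring $\Laz=\Omega_*(k)$ by desingularisations of the Schubert varieties. Under the morphism $\Omega_*(\Gamma)\to\CH(\Gamma)[b_1,b_2,\ldots]$ given by the Chern classes of the tangent bundle, these generators map to a basis over $\Zz[b_1,b_2,\ldots]$, by triangularity. Since $\Laz$ injects into $\Zz[b_1,b_2,\ldots]$, that morphism is injective. Finally, the ring $\CH(\Gamma)$ is generated by tautological Chern classes, and its degree pairing is perfect.
\end{proof}

\section{Germs and their realisations}
\label{sect:germs}

\subsection{Germs}
We will need to carry along auxiliary bundles.

\begin{definition}
\label{def:germ}
A \emph{germ} of dimension $n\geq 1$ is a pair $(Y,E)$ as follows. The $G$-scheme $Y$ is the spectrum of a finite product of complete noetherian normal local $k$-algebras of dimension $n$ with residue field $k$. Its punctured spectrum $Y^\circ$ is regular and disjoint from $Y^G$. The letter $E$ stands for a finite list, possibly empty, of $G$-bundles of constant ranks on $Y^\circ$.

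We require the existence of a \emph{resolution}. By this we mean a projective birational morphism $\Yt\to Y$, with $\Yt$ regular, which is an isomorphism over $Y^\circ$, together with an extension of the bundles $E$ to $\Yt$, and an invariant effective divisor $\Theta$ with support $\Yt-Y^\circ$ such that $\Oc(-\Theta)$ is ample.
\end{definition}

A resolution is the blow-up of an invariant ideal of finite colength, namely $H^0(\Yt,\Oc(-j\Theta))$ for $j$ large.

\begin{definition}
A \emph{realisation} of $(Y,E)$ consists of a normal projective $G$-variety $X$, a finite invariant subset $\Sigma\subset X$ which contains $X^G$ and meets every component, an isomorphism $\Spec\widehat{\Oc}_{X,\Sigma}\simeq Y$, and $G$-bundles on a punctured neighbourhood of $\Sigma$ whose pullbacks to $Y^\circ$ are isomorphic to the bundles $E$. A germ is \emph{realisable} if it has a realisation.
\end{definition}

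The empty germ is realisable. Realisability is preserved by disjoint unions, by deleting bundles from the list, and by adding to it sums, duals and tensor products of its members, or trivial bundles.

\subsection{Cones}
From now on a \emph{datum} is a triple $T=(F,N,E)$, where $(F,N)$ is a fixed datum and $E$ is a list of $G$-bundles of constant ranks on $F$. Types and Chern numbers are defined as in \S\ref{sect:results}, using also the multiplicity bundles of the members of $E$.

If $T$ is negative, its \emph{cone} is the germ
\[
\Spec\prod_{j\geq0}H^0(F,\Sym^jN^\vee),
\]
with the bundles pulled back from $F$. It is obtained from the total space of $N$ by contracting each component of the zero-section to a point, and completing. Blowing up the zero-section gives a resolution, with $\Theta=\Pp(N)$. We call $T$ \emph{realisable} if its cone is.

\subsection{Rigidity}
The next lemma is an equivariant form of an argument of Grauert \cite{Gra}.

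\begin{lemma}
\label{lemm:rigid}
Let $\Yt$ be a resolution of a germ $(Y,E)$ of dimension $n$. For $m$ large enough the following holds. Let $\Yt'$ be a regular $G$-scheme, of dimension $n$ at each closed point, projective over a complete noetherian semi-local $k$-algebra with residue fields $k$. Let $E'$ be a list of $G$-bundles on $\Yt'$. Assume that there is a closed immersion $m\Theta\to\Yt'$, whose image is the set underlying the closed fibres, and under which $E'$ restricts to $E$. Then $(\Yt',E')\simeq(\Yt,E)$.
\end{lemma}
\begin{proof}
The completions of $\Yt$ and $\Yt'$ along their closed fibres are formally smooth over $k$. Let $\mathcal{T}$ be the restriction to $\Theta$ of the tangent bundle of the first one. Choose $m\geq2$ so that $H^1(\Theta,\mathcal{T}(-j\Theta))$ and the groups $H^1(\Theta,\End(E_i)(-j\Theta))$ vanish for $j\geq m$. Since $m\geq2$ and the dimensions agree, the tangent bundle of the second completion also restricts to $\mathcal{T}$.

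For $j\geq m$, the local extensions of a morphism $j\Theta\to\Yt'$ to $(j+1)\Theta$ form a torsor under $\mathcal{T}(-j\Theta)$. Hence a global extension exists, and an equivariant one by averaging. In the limit we obtain a morphism between the completions. It is an isomorphism on the reduced subschemes. It is also an isomorphism on the completed local rings, which are regular of the same dimension and have the same cotangent spaces. It is therefore an isomorphism. The isomorphisms of bundles extend in the same way. By the theorem on formal functions both schemes are projective over the same complete ring, and we conclude by Grothendieck's existence theorem.
\end{proof}

\subsection{Zero loci}
Let $(Y,E,\Ec)$ be a germ. An invariant section $s$ of $\Ec$ is \emph{regular} if, on some resolution, it extends to a section whose zero scheme $\Zt$ is regular of codimension $\rk\Ec$ and has no component inside $\Theta$. Then $\Zt$, which may be empty, is a resolution of a germ $Z(s)=(\Spec H^0(\Zt,\Oc),E)$.

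For example, let $(W,N,E,\Ec)$ be a negative datum. An invariant section of $\Ec$ over $W$ which vanishes transversally along $F$ induces a regular section on the cone, and $Z(s)$ is the cone of $(F,N,E)$.

\begin{lemma}
\label{lemm:cut}
If $(Y,E,\Ec)$ is realisable and $s$ is regular, then $Z(s)$ is realisable.
\end{lemma}
\begin{proof}
Let $X$ be a realisation and $A=\Oc_{X,\Sigma}$. By \S\ref{sect:gluing}, there is a finite $A$-module $M$ extending the given model of $\Ec$, with $\widehat{M}=H^0(\Yt,\Ec)$. By averaging, we find $s'\in M^G$ congruent to $s$ modulo $\mf^l\widehat{M}$, for any $l$. If $l$ is large, the zero scheme $\Zt'\subset\Yt$ of $s'$ has the same intersection with $m\Theta$ as $\Zt$, where $m\geq2$ is given by \rref{lemm:rigid} for $\Zt$. It has the same closed points and tangent spaces as $\Zt$, and is locally defined by $\rk\Ec$ equations. Thus $\Zt'$ is regular of the same dimension, and $(\Zt',E)\simeq(\Zt,E)$.

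Let $X'$ be the normalisation of the closure in $X$ of the zero scheme of $s'$ in the punctured spectrum of $A$. Its fixed points lie over $\Sigma$, and its completion along the preimage of $\Sigma$ is $\Spec H^0(\Zt',\Oc)$. It realises $Z(s)$.
\end{proof}

\subsection{Removing fixed points}

\begin{lemma}
\label{lemm:cover}
Let $X$ be a normal projective $G$-variety of pure positive dimension, and $\Sigma\subset X$ a finite invariant subset such that $\Sigma\cap X^G$ is open in $X^G$. Let $Z\subset X$ be an invariant closed subvariety with $Z^G\subset\Sigma$. Then there is a morphism $f\colon X'\to X$ from a normal projective $G$-variety, and an invariant open neighbourhood $U$ of $\Sigma$, such that:
\begin{enumerate}[label=(\roman*)]
\item every fixed point of $X'$ lies over $\Sigma$;
\item $f$ is finite \'etale over $U$, of degree $q$ a power of $|G^{\ab}|$;
\item the preimage of $(Z\cap U)\cup\Sigma$ is equivariantly the disjoint union of $q$ copies of it.
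\end{enumerate}
\end{lemma}
\begin{proof}
Let $e=|G^{\ab}|$, and let $\Jc\subset\Oc_X$ be the ideal of the closed subscheme $J=X^G-\Sigma$. The ideal of $X^G$ is generated by the non-trivial isotypic components of $\Oc_X$. Let $L$ be the pullback of a sufficiently high power of an ample line bundle on $X/G$. Then there are non-trivial irreducible subrepresentations $\rho_i\subset H^0(X,L)$ generating $\Jc\otimes L$ near $J$, and an invariant section $g$ of $\Jc^2\otimes L$ vanishing nowhere on $\Sigma$. When $\rho_i$ has dimension one, let $f_i$ be a basis of it. Since $J$ is disjoint from $Z\cup\Sigma$, there is an invariant section $h_i$ of $L^e$ which vanishes on $Z\cup\Sigma$ and is congruent to $f_i^e$ modulo $\Jc^{e+1}$.

Over a small invariant neighbourhood $U$ of $\Sigma$, the equations
\[
z_i^e-z_i=h_i/g^e\qquad(\dim\rho_i=1)
\]
define a finite \'etale cover $U'$, on which we let $G$ act by fixing each $z_i$. It satisfies (ii) and (iii). Let $X'$ be the normalisation in $U'$ of the blow-up of $\Jc$.

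Assume that $x\in X'$ is a fixed point lying over $J$. Trivialise $L$ near its image by an invariant section. The ideal $\Jc\Oc_{X',x}$ is invertible, and some $\rho_i$ maps onto the line $\Jc\Oc_{X',x}/\mf_x\Jc\Oc_{X',x}$. Then $\dim\rho_i=1$ and $f_i$ generates the ideal, so that $g/f_i\in\mf_x$. The function $t=z_ig/f_i$ satisfies
\[
t^e-(g/f_i)^{e-1}t=h_i/f_i^e\in1+\mf_x.
\]
By normality it lies in $\Oc_{X',x}$, and it is a unit. But $G$ acts on $t$ through a non-trivial character, so that $t$ vanishes at the fixed point $x$. This contradiction proves (i).
\end{proof}

\begin{corollary}
\label{cor:torsion}
For every negative datum $T$, there is a power $q$ of $|G^{\ab}|$ such that the disjoint union of $q$ copies of $T$ is realisable.
\end{corollary}
\begin{proof}
Apply \rref{lemm:cover}, with $Z=\varnothing$, to a normal equivariant projective closure of the affine variety $\Spec\bigoplus_jH^0(F,\Sym^jN^\vee)$.
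\end{proof}

\section{The extension theorem}
\label{sect:extension}

\subsection{Algebraisation along a divisor}

\begin{theorem}
\label{th:extension}
Let $(Y,E)$ be a germ, and $Z_1,\ldots,Z_r$ pairwise disjoint invariant regular divisors in $Y^\circ$. Write also $Z_i$ for the normalisation of the closure of $Z_i$ in $Y$. Assume that each $(Z_i,E,\Oc(Z_i))$ is a germ admitting a realisation $X_i$. Then the disjoint union of
\[
(Y,E,\Oc(Z_1),\ldots,\Oc(Z_r))
\]
and of a suitable number of copies of $(Y,E,\Oc,\ldots,\Oc)$ is realisable.

Moreover, the realisation may be chosen so that the closed points of the first copy of $Y$ which come from a single irreducible component of some $X_i$ lie on a single irreducible component.
\end{theorem}

Write $Y=\Spec R$. Let $I\subset R$ be the radical ideal defining the union of the $Z_i$ and of all closed points. The ring $R/I$ has finite colength in its normalisation, which is the product of the rings of the germs $Z_i$ and of some copies of $k$. Pinch the disjoint union of the $X_i$ and of the corresponding points along a finite subscheme \cite{Fe}. We obtain a projective $G$-variety $X_0$ and a finite invariant set $\Sigma_0\supset X_0^G$, such that the ring $A_1=\Oc_{X_0,\Sigma_0}$ has completion $R/I$. By assumption, the restrictions of $E$ and of $I/I^2$ to the punctured spectrum of $R/I$ come from the punctured spectrum of $A_1$.

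Choose a surjection $S\to A_1$, where $S$ is the semi-local ring of a linear representation of $G$ along a finite invariant set. After adding variables, we may assume that $\widehat{S}\to R/I$ lifts to a surjection $\widehat{S}\to R$. Let $\af$ be the kernel of $S\to A_1$, and $\mathbf{S}$ the $\af$-adic completion of $S$.

\begin{lemma}
\label{lemm:thicken}
There is a quotient $\mathbf{R}$ of $\mathbf{S}$ with $\mathbf{R}/\af\mathbf{R}=A_1$, and an isomorphism $\widehat{\mathbf{R}}\simeq R$ lifting $\widehat{A}_1=R/I$.
\end{lemma}
\begin{proof}
We construct quotients $A_j=S/J_j$ with compatible isomorphisms $\widehat{A}_j\simeq R/I^j$. Assume that $A_j$ is constructed, and lift $\widehat{S}\to R/I^j$ to a surjection $\widehat{S}\to R$ (for $j\geq2$ any lift is surjective). By \S\ref{sect:gluing}, there is a finite $A_1$-module $M$ with $\widehat{M}=I^j/I^{j+1}$. The square-zero extensions of $A_j$ by $M$ are classified by the finite module
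\[
T^1=\coker\big(\Der_k(S,M)\to\Hom_S(J_j,M)\big),
\]
and those of $\widehat{A}_j$ by $\widehat{M}$ by its completion. The extension $R/I^{j+1}$ corresponds to the surjection $\varepsilon\colon\widehat{J}_j\to\widehat{M}$ induced by our lift.

The class of $\varepsilon$ generates $\widehat{T}^1$ on the punctured spectrum. Indeed, at a point of $Z_i\subset Y^\circ$ the ring $R$ is regular and $I$ is generated by an element $t$. By the Jacobian criterion, the kernel of $\widehat{S}\to R$ is locally generated by elements $x_1,\ldots,x_c$ with independent differentials, and $\widehat{J}_j$ by $x_1,\ldots,x_c$ and a lift of $t^j$. Derivations take arbitrary values on the $x_a$, while $\varepsilon$ kills them and sends $t^j$ to a generator of $\widehat{M}$.

It follows that $\mf^h\widehat{T}^1\subset\widehat{S}\varepsilon$ for some $h$. Choose an equivariant map $\varepsilon'\colon J_j\to M$ congruent to $\varepsilon$ modulo $\mf^{h+1}\Hom(\widehat{J}_j,\widehat{M})$. It is surjective, and its class is $u\varepsilon$ with $u\in1+\mf\widehat{S}$. We may take $u$ invariant by averaging. Set $A_{j+1}=S/\ker\varepsilon'$. Since $u$ is an automorphism of $\widehat{M}$, we have $\widehat{A}_{j+1}\simeq R/I^{j+1}$ over $R/I^j$, equivariantly by averaging once more.

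We have $A_{j+1}/\af^jA_{j+1}=A_j$, as may be checked after completion. Thus $\mathbf{R}=\varprojlim A_j$ has the required properties.
\end{proof}

\begin{lemma}
\label{lemm:module}
Let $M$ be a finite $R$-module whose restriction to $Y^\circ$ is one of the bundles $E$. Then $M$ is the completion of a finite $\mathbf{R}$-module.
\end{lemma}
\begin{proof}
We construct $A_j$-modules $P_j$ with compatible isomorphisms $\widehat{P}_j\simeq M/I^jM$. By \S\ref{sect:gluing}, the module $P_1$ exists, and so does a finite $A_1$-module $Q$ with $\widehat{Q}=I^jM/I^{j+1}M$. The module $M/I^{j+1}M$ defines an invariant class $\varepsilon$ in the completion of $\Ext^1_{A_{j+1}}(P_j,Q)$. On the punctured spectrum, where $M$ is locally free, this Ext module is $\End(\widehat{Q})$ and $\varepsilon$ is the identity. Hence $\End(\widehat{Q})\cdot\varepsilon$ has finite colength. As before, an invariant class in $\Ext^1_{A_{j+1}}(P_j,Q)$ close enough to $\varepsilon$ is the image of $\varepsilon$ under an equivariant automorphism of $\widehat{Q}$. It defines $P_{j+1}$, and we pass to the limit.
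\end{proof}

\begin{proof}[Proof of \rref{th:extension}]
Let $d=\dim Y$, and fix a resolution $\Yt$. Being the blow-up of an ideal of finite colength, it is the base change of a projective $\mathbf{R}$-scheme $\mathbf{Y}$, which is regular and contains the schemes $m\Theta$. Each bundle $E_a$ descends to $\mathbf{Y}$. Indeed for $j$ large, $E_a(-j\Theta)$ is the pullback of its module of sections, modulo torsion, and that module descends by \rref{lemm:module}. Using Grassmannians, we find a smooth connected projective $G$-variety $\Gamma$ and a closed immersion $\mathbf{Y}\subset\Gamma\times\Spec\mathbf{S}$, such that the bundles $E$ are pulled back from $\Gamma$. Let $c$ be its codimension. The closure $\Zt_i$ of $Z_i$ in $\Yt$ is the base change of a closed subscheme $\mathbf{Z}_i$ of $\mathbf{Y}\cap(\Gamma\times\Spec A_1)$.

\emph{Approximation.} Fix a linearised very ample bundle on $\Gamma$. The subscheme $\mathbf{Y}$ is defined by forms $f_1,\ldots,f_l$ of one degree with coefficients in $\mathbf{S}$, transforming according to a representation of $G$. Near each closed point of $\mathbf{Y}$ it is defined by $c$ of them. This is expressed by finitely many identities
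\[
g_\lambda f_a=\sum_{b\in K_\lambda}u_{\lambda ab}f_b,\qquad |K_\lambda|=c,
\]
where the forms $g_\lambda$ have no common zero on $\mathbf{Y}$. The ring $S$ is finite over $S^G$, and $\mathbf{S}$ is its tensor product with the $\af^G$-adic completion of $S^G$. Thus these identities and the equivariance of $(f_a)$ amount to a finite system of polynomial equations over $S^G$, to which we apply \S\ref{sect:approx}.

We obtain a smooth affine $G$-variety $B$, containing a neighbourhood of $\Sigma_0$ in $X_0$ as a closed subvariety, with $\widehat{\Oc}_{B,\Sigma_0}=\widehat{S}$, and an invariant closed subscheme $P\subset\Gamma\times B$. The scheme $P$ agrees with $\mathbf{Y}$ modulo as high a power of $\af$ as we wish, and is defined by $c$ equations near each point over $\Sigma_0$. At these points it has the same tangent spaces as $\mathbf{Y}$, hence is regular of dimension $d$.

The scheme $P$ contains $m\Theta$ and the $\mathbf{Z}_i$. So $\Zt_i$ is a Cartier divisor in $\widehat{P}=P\times_B\Spec\widehat{S}$, whose trace on $m\Theta$ is the same as in $\Yt$. By \rref{lemm:rigid},
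\[
(\widehat{P},E,\Oc(\Zt_1),\ldots,\Oc(\Zt_r))\simeq(\Yt,E,\Oc(\Zt_1),\ldots,\Oc(\Zt_r)).
\]
Let $P\to P_0\to B$ be the Stein factorisation, and $\Sigma\subset P_0$ the preimage of $\Sigma_0$. The completion of $P_0$ along $\Sigma$ is $Y$. After shrinking $B$, the variety $P_0$ is normal and $P\to P_0$ is an isomorphism outside $\Sigma$. The $\mathbf{Z}_i$ give invariant divisors $Z_i^0\subset P_0$, finite over a neighbourhood of $\Sigma_0$ in $X_0$, and birational to $X_i$.

\emph{Compactification.} Embed $X_0$ in $\Pp(V\oplus1)$, for a representation $V$, with $\Sigma_0\subset V$. Shrinking $B$ again, extend the resulting map to $B\to V$. Let $X$ be a normal equivariant projective closure of $P_0$ such that $P_0\to V$ extends to a morphism $X\to\Pp(V\oplus1)$. The closure $Z\subset X$ of $\bigcup_iZ_i^0$ maps to $X_0$, and it coincides with $\bigcup_iZ_i^0$ over a neighbourhood of $\Sigma_0$, by finiteness. As $X_0^G\subset\Sigma_0$, we have $Z^G\subset\Sigma$.

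Apply \rref{lemm:cover}. The variety $X'$ realises $q$ copies of $(Y,E)$, once the components missing the preimage of $\Sigma$ are discarded. Let $Z_i'$ be the first copy of $Z_i^0\cap U$. The bundle $\Oc(Z_i')$ induces $\Oc(Z_i)$ on the first copy of $Y^\circ$, and the trivial bundle on the others. The last assertion holds because the points in question lie on one irreducible component of $Z_i'$.
\end{proof}

\subsection{Cancellation}

\begin{proposition}
\label{prop:cancel}
Let $T$ and $T'$ be negative data. If $T\sqcup T'$ and $T'$ are realisable, then so is $T$.
\end{proposition}
\begin{proof}
Write $T\sqcup T'=(F\sqcup F',N,E)$. Let $Y$ be the cone of the negative datum $((F\sqcup F')\times\Pp^1,N\boxtimes\Oc(-1),E)$. Let $Z_1$ and $Z_2$ be the divisors lying over $(F\sqcup F')\times0$ and $F'\times\infty$. Their normal bundles are trivial, so that \rref{th:extension} applies. Consider the bundle $\Oc(Z_1-Z_2)$ on the first copy of $Y$, and the trivial bundle on the other copies. Over $F\times\Pp^1$ in the first copy it has a section vanishing along $F\times0$, and everywhere else it is trivial. We conclude by \rref{lemm:cut}.
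\end{proof}

\subsection{Passage to the normal bundle}

\begin{proposition}
\label{prop:normal}
Let $X$ be a normal equidimensional projective $G$-variety, smooth along $W=X^G$, with a list of $G$-bundles $E$. Assume that $T=(W,N_{W/X},E)$ is a negative datum. Assume also that $W$ is the set-theoretic preimage of the fixed locus under a morphism from $X$ to a projective $G$-variety with finitely many fixed points. Then $T$ is realisable.
\end{proposition}
\begin{proof}
The Stein factorisation $X\to X_0$ of the given morphism contracts the components of $W$ to the fixed points of $X_0$. Let $Y$ be the completion of $X_0$ at these points, and $\Yt\to Y$ the base change of the blow-up of $W$, with exceptional divisor $\Theta$. The bundle $\Oc(-\Theta)$ is ample on $\Theta$, hence on $\Yt$. Therefore $\Yt\to Y$ is finite, and so an isomorphism, over $Y^\circ$. Thus $(Y,E)$ is a germ, and it is realisable.

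Let $\Lambda\to\Yt$ be the total space of $\Oc(\Theta)$. The morphism from $\Lambda$ to the spectrum of $\bigoplus_jH^0(\Yt,\Oc(-j\Theta))$ contracts the copy of $\Theta$ in the zero-section to finitely many points, and is an isomorphism elsewhere. Let $Y'$ be the completion at these points. All fixed points of $\Lambda$ lie in that copy of $\Theta$, because its complement in $\Lambda|_\Theta$ is the complement of the zero-section in $N_{W/X}$. So $Y'$ is a germ, resolved by blowing up $\Theta\subset\Lambda$.

The pullback of $\Oc(\Theta)$ to $\Lambda$ has two invariant sections: the tautological one $\tau$, and the pullback $\theta$ of the equation of $\Theta$. They are regular on $Y'$ and have no common zero in $Y'^\circ$. We have $Z(\tau)=(Y,E)$, with normal bundle trivialised by $\theta$, while $Z(\theta)$ is the cone of $T$. Apply \rref{th:extension} to the divisor $\tau=0$. Then apply \rref{lemm:cut} to the section equal to $\theta$ on the first copy of $Y'$, and to $1$ on the others.
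\end{proof}

\subsection{Several divisors}
Let $(W,N,E)$ be a negative datum, and $A_1,\ldots,A_r$ smooth divisors in $W$ meeting transversally. For $K\subset[r]=\{1,\ldots,r\}$, let $W_K$ be the datum $(W,N,E,L_1,\ldots,L_r)$, where $L_i=\Oc(A_i)$ if $i\in K$, and $L_i=\Oc$ otherwise.

\begin{proposition}
\label{prop:flag}
Assume that the restriction of $W_{[r]}$ to $A_1\cap\cdots\cap A_r$ is realisable, for instance empty. Then there is a realisable disjoint union of data $W_K$, in which $K=[r]$ occurs exactly once.
\end{proposition}
\begin{proof}
Let $W^j=A_{j+1}\cap\cdots\cap A_r$, so that $W^r=W$. We prove by induction on $j$ the same statement for the restrictions to $W^j$, using only sets $K$ containing $j+1,\ldots,r$. The case $j=0$ is the assumption. The variety $W^{j-1}$ is a divisor in $W^j$, whose normal bundle is $L_j$ on each copy occurring at stage $j-1$. Apply \rref{th:extension} to the cone of the corresponding union of copies of $W^j$, with $L_j$ deleted from the list. The theorem restores $L_j=\Oc(A_j)$ on these copies, and adds new copies on which $L_j=\Oc$.
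\end{proof}

\section{Cobordism invariance}
\label{sect:cobordism}

\subsection{The obstruction group}
Fix a dimension $n$ and the ranks of the bundles $E$. Let $\Bc$ be the free abelian group on the isomorphism classes of connected negative data, modulo the subgroup generated by the realisable data. We write $[T]\in\Bc$ for the class of a negative datum.

\begin{lemma}
\label{lemm:B}
A negative datum $T$ is realisable if and only if $[T]=0$. Every element of $\Bc$ is killed by a power of $|G^{\ab}|$.
\end{lemma}
\begin{proof}
If $[T]=0$, then $T\sqcup T'$ is realisable for some realisable $T'$, and we use \rref{prop:cancel}. The second statement is \rref{cor:torsion}.
\end{proof}

\subsection{Twists}
For a datum $T=(F,N,E)$ and a line bundle $H$ on $F$, set
\[
T(H)=(F,N\otimes H^{-1},E\otimes H^{-1}).
\]
Let $c_j=(-1)^{j-1}\binom{n}{j}$. The Chern numbers of $T(H^j)$ are polynomials in $j$ of degree $<n$, hence
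\begin{equation}
\label{eq:twist}
\langle T\rangle=\sum_{j=1}^nc_j\langle T(H^j)\rangle.
\end{equation}

\begin{lemma}
\label{lemm:twist}
If $T$ is negative and $H$ very ample, then $[T]=\sum_{j=1}^nc_j[T(H^j)]$.
\end{lemma}
\begin{proof}
The bundle $\Pp(\Oc\oplus H)\to F$ has disjoint sections $F^0$ and $F^\infty$, with $\Oc(F^\infty)=\Oc(F^0)\otimes H$. This line bundle is globally generated and relatively ample, and restricts to $\Oc$ on $F^0$ and to $H$ on $F^\infty$. Let $W\to F$ be the fibre product of $n$ copies of that bundle, with divisors $F_i^0$ and $F_i^\infty$, and let $\xi=\Oc(\sum_iF_i^\infty)$. The datum $(W,N\otimes\xi^{-1},E\otimes\xi^{-1})$ is negative. Add the bundles $\Oc(F_i^0)$ to its list.

Let $A_1,\ldots,A_n\subset W$ be the preimages of general members of $|H|$. Their intersection is empty, since $\dim F<n$. Thus \rref{prop:flag} yields a realisable union containing $m_K$ copies of $W_K$, where $m_{[n]}=1$. For $J\subset[n]$, consider the bundle
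\[
\bigoplus_{i\in J}\Oc(F_i^0)\otimes L_i\ \oplus\ \bigoplus_{i\notin J}\Oc(F_i^0).
\]
On $W_K$ it has a section vanishing transversally along the intersection of the $F_i^\infty$ for $i\in J\cap K$ and of the other $F_i^0$. By \rref{lemm:cut},
\[
\sum_Km_K[T(H^{|J\cap K|})]=0.
\]
Multiply by $(-1)^{|J|}$ and sum over $J$. The terms with $K\neq[n]$ cancel, and the formula remains.
\end{proof}

For an arbitrary datum $T$, choose a very ample $H$ such that $T(H)$ is negative, and set
\[
\beta(T)=\sum_{j=1}^nc_j[T(H^j)]\in\Bc.
\]
If $H'$ is another choice, then \rref{lemm:twist} shows that both give $\sum_{j,l}c_jc_l[T(H^j\otimes H'^l)]$. Thus $\beta$ is well-defined and additive. By the same lemma, $\beta(T)=[T]$ when $T$ is negative.

\subsection{The double point relation}
Let $T$ be a negative datum of dimension $n+1$ with base $W$. Let $A,B,C$ be smooth divisors in $W$, with $A$ and $B$ meeting transversally along $D$, and $\Oc(C)\simeq\Oc(A+B)$. Set
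\[
\delta=[T|_C]-[T|_A]-[T|_B]\in\Bc.
\]

\begin{lemma}
\label{lemm:delta}
The element $\delta$ depends only on the datum $(T|_D,\Oc(A),\Oc(B))$.
\end{lemma}
\begin{proof}
Assume first that this datum is realisable. Apply \rref{prop:flag} to the divisors $A,B$. Then apply \rref{lemm:cut} to each of the bundles $L_1\otimes L_2$, $L_1$ and $L_2$, using for the first one the equation of $C$ on the copy $W_{\{1,2\}}$. Subtract the last two relations from the first. The copies on which $L_1$ or $L_2$ is trivial contribute nothing, and we obtain $\delta=0$.

In general, let $\delta$ and $\delta'$ come from two configurations with isomorphic data on $D$. By \rref{cor:torsion}, the union of $q$ copies of that datum is realisable for some $q\geq1$. The first case, applied to disjoint unions, gives $\delta+(q-1)\delta'=0$ and $q\delta'=0$.
\end{proof}

\begin{proposition}
\label{prop:dp}
For a double point degeneration $W$ and a datum $T$ of dimension $n+1$ on $W$, we have $\beta(T|_C)=\beta(T|_A)+\beta(T|_B)-\beta(T|_P)$.
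\end{proposition}
\begin{proof}
Let $W'$ be the blow-up of $D\times0$ in $A\times\Pp^1$, with the datum $T'$ pulled back from $A$. It is a double point degeneration, with $C'\simeq A$, $A'\simeq A$, and exceptional divisor $B'\simeq P$. We have $A'\cap B'=D$, and $\Oc(A'),\Oc(B')$ have the same restrictions to $D$ as $\Oc(A),\Oc(B)$.

Choose an ample bundle $H$ on $W$ such that $H|_A(D)$ is ample, and set
\[
H'=H|_A(D)\otimes\Oc(-B')\otimes\Oc_{\Pp^1}(b)
\]
on $W'$. It restricts to $H$ on $A'$, and to $H|_A(D)$ on the smooth fibres. On $B'$ it has relative degree one and direct image $(H\oplus H(D))|_D$. Hence $H'$ is ample for $b$ large. Replace $H$ and $H'$ by the same high power. As they agree on $D$, \rref{lemm:delta} shows that $T(H^j)$ and $T'(H'^j)$ have the same invariant $\delta$ for every $j\geq1$. Therefore
\[
\beta(T|_C)-\beta(T|_A)-\beta(T|_B)=\beta(T|_A)-\beta(T|_A)-\beta(T|_P).\qedhere
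\]
\end{proof}

Let $\Mc$ be the group generated by the families of Chern numbers $\langle T\rangle$, for data of the given dimension and ranks. It is finitely generated, and equals $\Mc_n$ when the list $E$ is empty.

\begin{theorem}
\label{th:beta}
The function $\beta$ induces a morphism $\beta\colon\Mc\to\Bc$. There is a power $q$ of $|G^{\ab}|$ such that $\beta$ kills every element whose Chern numbers are all divisible by $q$.
\end{theorem}
\begin{proof}
Consider an integral linear combination of connected data with vanishing Chern numbers. We must show that $\beta$ kills it. We may assume that all terms have the same type. By \eqref{eq:twist} and the definition of $\beta$, we may also assume that the duals of all the bundles are globally generated. Then the multiplicity bundles are pulled back from the tautological subbundles on a single product of Grassmannians. We conclude by \rref{prop:LP} and \rref{prop:dp}.

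By \rref{lemm:B}, the finitely generated group $\beta(\Mc)$ is killed by a power $q_0$ of $|G^{\ab}|$. Since $\Mc$ is a subgroup of the lattice of possible Chern numbers, there is a power $q$ of $q_0$ such that the elements of $\Mc$ divisible by $q$ in that lattice belong to $q_0\Mc$.
\end{proof}

\subsection{Smooth realisations}

\begin{proposition}
\label{prop:smooth}
Let $(F,N)$ be a non-empty realisable negative fixed datum of dimension $n$. Then it is the fixed locus, with its normal bundle, of a smooth projective $G$-variety of pure dimension $n$. The latter may be chosen connected if $G$ acts on all fibres of $N$ with the same kernel.
\end{proposition}
\begin{proof}
Let $Y$ be the cone, and $\widehat{N}\to Y$ the base change of the total space of $N$. The pullback of an ample line bundle on $F$ is relatively ample for this morphism. Let $H$ be a high power of it, with exponent divisible by the integer $q$ of \rref{th:beta} for lists of one line bundle. As $(F,N,\Oc)$ is realisable, so is $(F,N,H)$, by \rref{th:beta} and \rref{lemm:B}. Let $X_0$ be a realisation.

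By \S\ref{sect:gluing}, the model of $H$ on a punctured neighbourhood $U$ of $\Sigma$ extends to an equivariant coherent sheaf on $X_0$ with completion $H^0(\widehat{N},H)$. Let $X_1$ be the closure of $U$ in the Proj of its symmetric algebra. The base change of $X_1$ to $Y$ is $\widehat{N}$, and the fixed points of $X_1$ lie over $\Sigma$. Thus $X_1$ is projective and smooth along its fixed locus, which is $F$ with normal bundle $N$. It remains to take an equivariant projective resolution of $X_1$ which is an isomorphism over the smooth locus \cite[Chapter~3]{Ko}.

Assume now that the kernel $G_0$ is the same on all fibres. It suffices to replace $X_0$ with an irreducible realisation. Each irreducible component of $X_0$ contains a fixed point, hence is invariant. The group $G_0$ acts trivially on it and on the model of $H$, and $G/G_0$ acts faithfully. Let $r$ be the number of components. Choose in each of them a smooth orbit with stabiliser $G_0$ lying in $U$, and add these orbits to $\Sigma$.

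Let $Y'$ be the union of the cone of $(F\times\Pp^1,N\boxtimes\Oc(-1),H)$ and of the $G$-scheme induced from the completed cone of $\Oc(-1,-1)$ over $\Pp^{n-1}\times\Pp^1$, with trivial action of $G_0$ and trivial line bundle. Let $Z$ be the divisor lying over $F\times0$ and over $r$ distinct fibres $\Pp^{n-1}$. Its normal bundle is trivial, and it is realised by $X_0$ with the enlarged set $\Sigma$. By \rref{th:extension}, we obtain a realisation in which the closed points of the first copy of $Y'$ lie on one irreducible component $X'$, of dimension $n+1\geq2$.

Run the proof of \rref{lemm:cut} on $X'$, for the equation of $Z$ on the first copy and the section $1$ on the others. Given one admissible section $s'_0$, we may choose $s'$ general in $s'_0+V$, for any finite-dimensional subspace $V\subset(\mf^lM)^G$. For $V$ large, the linear system spanned by $s'_0$ and $V$ defines a generically finite map, and has no base point with stabiliser $G_0$ in a punctured neighbourhood of the marked points. By Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jo}, the zero scheme of $s'$ is irreducible outside the base locus. None of its branches at the marked points lies in the base locus, because the generic stabiliser on each branch of $Z$ is $G_0$. The resulting realisation is therefore irreducible, and we forget the added orbits.
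\end{proof}

\begin{corollary}
\label{cor:kernel}
The kernel of $\beta\colon\Mc_n\to\Bc$ is contained in $\Rc_n$.
\end{corollary}
\begin{proof}
By \eqref{eq:twist}, an element of the kernel is represented by an integral combination of negative data. This combination vanishes in $\Bc$, so it is a difference of realisable data, to which \rref{prop:smooth} applies.
\end{proof}

\section{Vanishing of the obstruction on fixed loci}
\numberwithin{theorem}{section}
\label{sect:vanishing}

We now prove the converse of \rref{cor:kernel}. The difficulty is that the normal bundle to a fixed locus need not be negative. We will make it negative after increasing its rank, and then return to the original rank with the help of an auxiliary bundle.

Let $X$ be a smooth projective $G$-variety and $K$ a $G$-bundle on $X$, with $\dim X-\rk K=n$. We define a family of Chern numbers $\langle X;K\rangle$ as follows. On a component $W$ of $X^G$, with normal bundle $N_W$, write $K=K^G\oplus K'$. This component contributes to the type given by the ranks of the virtual bundles $T_W-K^G$ and $(N_W-K')_\rho$. Its contribution is the degree of $c_{\mathrm{top}}(K^G)$ times the given monomial in the Chern classes of these virtual bundles. For $K=0$ we recover the Chern numbers of the fixed locus of $X$.

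\begin{proposition}
\label{prop:vanishing}
Let $(F,N)$ be a fixed datum of dimension $n$. If $\langle F,N\rangle$ is an integral linear combination of families $\langle X_i;K_i\rangle$, then $\beta(F,N)=0$.
\end{proposition}
\begin{proof}
By \rref{th:beta} and \rref{cor:kernel}, twisting $N$ by a sufficiently divisible power of an ample line bundle affects neither the assumption nor the conclusion. So we assume that $(F,N)$ is negative.

Let $Q=\Pp(k[G])$. Its fixed points correspond to the characters of $G$, and the tangent space at each of them is $k[G]/k$. The bundle $\Qc=k[G]/\Oc(-1)$ has fibre $k[G]/k$ at the trivial character, and its fibre at any other fixed point contains a non-zero invariant vector. Let $\Qc_s$ be the external sum of $s$ copies of $\Qc$ on $Q^s$. Denote by $o\in Q^s$ the fixed point whose coordinates are all trivial.

Fix $s>\dim X_i+\rk K_i$ for all $i$, and let $V=(k[G]/k)^s$. Let $q$ be the integer of \rref{th:beta} for data of dimension $n+\dim V$ with one auxiliary bundle of rank $\dim V$.

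\emph{A variety with negative fixed locus.} Let $(X,K)$ be one of the pairs, and $d=\dim X$. For $t$ large, consider on $X\times Q^s\times Q^t$ the bundle
\[
\Gc=(K\oplus\Qc_t)\otimes L.
\]
Here $L$ is a high power of a linearised ample line bundle, with exponent divisible by $q|G|$; in particular stabilisers act trivially on its fibres. Let $Z$ be the zero scheme of a general invariant section $\sigma$ of $\Gc$. We take the power high enough for the sections of $\Gc$ to surject onto those over any orbit, and onto those over the first infinitesimal neighbourhood of the fixed locus.

Let $z\in Q^t$ be a fixed point. If $x\in X\times Q^s$ has stabiliser $G_x\neq G$, the $G_x$-invariant part of the fibre of $\Gc$ at $(x,z)$ has dimension at least $t([G:G_x]-1)\geq t$. For $t>\dim(X\times Q^s)$, a dimension count shows that $\sigma$ vanishes at no such point. Thus the preimage in $Z$ of the fixed locus of $Q^t$ is $Z^G$.

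Consider a fixed component $W\times y\times z$ of $X\times Q^s\times Q^t$, and let $j$ be the number of non-trivial coordinates of $z$. Over it, $\Gc^G=(K^G\oplus\Oc^j)\otimes L$. It meets $Z$ in the zero scheme $W'$ of a general section of $\Gc^G$, which is smooth, and empty if $j>d$. Assume that $j\leq d$, and let $\rho$ be a non-trivial irreducible representation. The $\rho$-component of the derivative of $\sigma$ is the restriction to $W'$ of a general morphism
\[
(\alpha,\gamma)\colon(N_W\oplus V)_\rho\oplus(U\otimes\Oc_W)\to\Gc_\rho,\qquad U=(T_zQ^t)_\rho.
\]
The first summand has rank between $s\dim\rho$ and $s\dim\rho+d$. The space $U$ has dimension $t\dim\rho$. The target has rank between $t\dim\rho-d$ and $t\dim\rho+\rk K$. For $L$ a high power, the relevant bundles of homomorphisms are globally generated, and the sections of $\Gc_\rho$ surject onto the fibres at any two points of $W$.

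A general morphism between bundles of ranks $a$ and $b$ then drops rank in codimension $|a-b|+1$. Since $s-\rk K>d$, the morphism $(\alpha,\gamma)$ is surjective, with kernel $N'_\rho$ of positive rank. Hence $Z$ is smooth of dimension $n+\dim V$ along $W'$, with normal bundle $N'=\bigoplus_\rho\rho\otimes N'_\rho$. For $t$ large, $\alpha$ is injective on every fibre, so that $N'_\rho$ is a subbundle of $U\otimes\Oc$. Its fibre at a point contains $u\in U$ if and only if the section $\gamma(u)$ of $\coker\alpha$ vanishes there. For $t$ large we have
\[
\dim\Pp(U)+2d<2\rk(\coker\alpha).
\]
So for $\gamma$ general, no section $\gamma(u)$ with $u\neq0$ vanishes at two distinct points. The morphism $\Pp(N'_\rho)\to\Pp(U)$ is thus injective, and the dual of $N'_\rho$ is ample.

We may now apply \rref{prop:normal} to the normalisation of the union of the components of $Z$ which meet $Z^G$, with its morphism to $Q^t$. We obtain
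\[
\beta(Z^G,N',\Qc_s)=0.
\]

\emph{Its Chern numbers.} In the equivariant Grothendieck group of $W'$ we have
\[
T_{W'}=T_W-\Gc^G,\qquad N'=N_W+V+T_zQ^t-(\Gc-\Gc^G).
\]
If $z\neq o$, then $L$ is a summand of $\Gc^G$, so that the class of $W'$ in $\CH(W)$ is divisible by $q$. The contribution of $W'$ to each Chern number is then divisible by $q$. If $z=o$, the fibre of $\Qc_t$ is $T_zQ^t$, and modulo $q$ we may replace $L$ by the trivial bundle. Therefore the Chern numbers of $(Z^G,N',\Qc_s)$ are congruent modulo $q$ to those obtained from $\langle X;K\rangle$ by adding $V$ to the normal bundle, adjoining the constant bundle $(\Qc_s)_y$, and summing over the fixed points $y\in Q^s$. Taking the given linear combination, we deduce from \rref{th:beta} that
\[
\sum_y\beta\big(F,N\oplus V,(\Qc_s)_y\big)=0.
\]

\emph{Return to dimension $n$.} Let $H$ be ample on $F$, and $V'=V\otimes H^{-q}$. Set $\Ec_o=V'$, and $\Ec_y=(\Qc_s)_y\otimes\Oc_F$ for $y\neq o$. Since $(\Qc_s)_o=V$, the negative datum
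\[
\bigsqcup_y\,(F,N\oplus V',\Ec_y)
\]
has the same Chern numbers modulo $q$ as the sum above, hence is realisable. For $y\neq o$, the bundle $\Ec_y$ has a nowhere vanishing invariant section. For $y=o$, the projection $N\oplus V'\to V'$ defines an invariant section of $\Ec_o$ on the cone. On the blow-up of the zero-section it extends to a section of $V'(-\Theta)$, vanishing transversally along the blow-up of the zero-section of $N$. These sections are thus regular, and \rref{lemm:cut} shows that $(F,N)$ is realisable.
\end{proof}

\section{Prescribed fixed loci}
\label{sect:main}

\begin{theorem}
\label{th:kernel}
The kernel of $\beta\colon\Mc_n\to\Bc$ is $\Rc_n$.
\end{theorem}
\begin{proof}
Combine \rref{cor:kernel} with the case $K_i=0$ of \rref{prop:vanishing}.
\end{proof}

\begin{proof}[Proof of \rref{th:main} and \rref{th:congruence}]
Theorem \rref{th:congruence} follows from \rref{th:kernel} and \rref{th:beta}. In \rref{th:main}, condition (ii) implies (i) by definition. Assume (i). Then $[F,N]=\beta(F,N)=0$ by \rref{th:kernel}, so that $(F,N)$ is realisable by \rref{lemm:B}. Condition (ii) and the statement on connectedness follow from \rref{prop:smooth}.
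\end{proof}

\begin{proof}[Proof of \rref{th:abelian}]
A stably complex $G$-manifold is understood in the tangential sense: the sum of its tangent bundle and of a trivial real bundle with trivial action is a complex $G$-bundle. The Chern numbers of the fixed loci of such manifolds form a group, which contains $\Rc_n$. This gives one implication.

Let $MU^G_*$ be the homotopical equivariant bordism ring. By tom Dieck \cite{tD}, inverting the Euler classes of the non-trivial characters turns it into the bordism ring of pairs $(W,N)$, where $W$ is a closed stably complex manifold and $N$ a virtual complex $G$-bundle without trivial component. The pair $(W,N)$ corresponds to $\pi_*(e(N)^{-1})$. Elements of this ring are determined by their Chern numbers. By the localisation formula, the class of a stably complex $G$-manifold maps to that of its fixed locus, and for $(X,K)$ as in \S\ref{sect:vanishing}, the element $\pi_*e(K)$ maps to $\langle X;K\rangle$.

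We claim that the elements $\pi_*e(K)$, with $X$ projective and $K$ algebraic, generate $MU^G_*$ additively. They span a graded subring $\mathcal{A}$, which contains the Euler classes of the characters and the classes of the projective spaces of representations. Choose a complete flag of representations $V^0\subset V^1\subset\cdots$, in which every character occurs infinitely often, and let $y_i=e(\Oc(1)\otimes V^i)$. Define the coefficients $a_{ij}\in MU^G_*$ of the equivariant formal group law by
\[
e(\Oc(1,1))=\sum_{i,j}a_{ij}\,y_i\otimes y_j.
\]
The equivariant Lazard ring is generated by these coefficients and the Euler classes \cite{CGK}, and it surjects onto $MU^G_*$ by a theorem of Greenlees \cite{Gre} (the map is an isomorphism by Hausmann \cite[Theorem~A]{Hs}). On $\Pp(V^{l+1})$, the class $y_i$ vanishes for $i>l$, and is otherwise the class of an invariant linear subspace of codimension $i$. Pushing the formula forward from $\Pp(V^{l+1})\times\Pp(V^{m+1})$, we find that $a_{lm}$ differs from $\pi_*e(\Oc(1,1))$ by an $\mathcal{A}$-linear combination of the $a_{ij}$ with $i+j<l+m$. The claim follows by induction.

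Consequently, if the class of $(F,N)$ lies in the image of $MU^G_*$, then $\langle F,N\rangle\in\Rc_n$ by \rref{prop:vanishing} and \rref{th:kernel}. This proves the other implication. Finally, for $G=\Zz/p$, the ring $MU^G_*$ is the fibre product of its localisation and of $MU^*[\![x]\!]/[p](x)$ over $MU^*(\!(x)\!)/[p](x)$, see \cite{tD,Kr}. The last statement of the theorem follows.
\end{proof}

\end{document}
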